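\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,width=160mm,top=30mm,bottom=30mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\LL}{\mathbb L}
\newcommand{\e}{\mathbf e}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\bt}{\mathbf t}
\newcommand{\bz}{\mathbf z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X_0}
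\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\Xb}{X_{\rm bl}}
\newcommand{\Eh}{E^{\eps,h}}
\newcommand{\Er}{E^{{\rm rod},\eps}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1: #2}\par\nopagebreak}

\title{Optimal convergence rates and fluctuations for the effective modulus of randomly perturbed elastic rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the effective modulus of a three-dimensional linearly elastic rod of thickness $h$ whose material and centerline oscillate randomly on a scale $\eps$. Dondl, Luo, Neukamm and Wolff-Vorbeck identified its two iterated limits when the increments of the centerline are uniformly small. We show that integrable increments suffice, and we determine the simultaneous limit for every ratio $h/\eps$. Under a spectral gap assumption, the modulus lies within $O(h+\sqrt\eps)$ of a deterministic value that depends only on $h/\eps$, uniformly in this ratio. For bounded increments of any size its fluctuations are $O(\sqrt\eps)$, and they are asymptotically normal if the material is mixing. For a homogeneous material the one-dimensional surrogate model has an error $O(h)$ and, for bounded increments, reproduces the fluctuations up to $O(h\sqrt\eps)$. The rates $h$, $\sqrt\eps$ and $h\sqrt\eps$ are optimal.

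\medskip
\textbf{Keywords:} Elastic rods, dimension reduction, quantitative stochastic homogenization.

\textbf{MSC2020:} 74Q05, 74K10, 35B27, 60F05
\end{abstract}

\tableofcontents

\section{Introduction}
A rod that is printed layer by layer deviates from its design in two ways: the material varies between the layers, and the layers are displaced against each other. Dondl, Luo, Neukamm and Wolff-Vorbeck \cite{DLNW} describe such a rod as a linearly elastic body with cross-section $hS$, whose layer at height $x$ is shifted by $h\int_0^x\Phi^\eps$. The increment $\Phi^\eps$ and the elasticity tensor are stationary random fields that oscillate on the scale $\eps$. The quantity of interest is the effective modulus $\Eh$, that is, the minimal elastic energy in a tension and torsion test.

The main result of that paper \cite[Theorem 3.2]{DLNW} assumes that $\|\Phi\|_{L^\infty}$ lies below a constant depending on $S$, and states that almost surely
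\begin{equation}\label{chains}
\Eh\xrightarrow{h\to0}\Er\xrightarrow{\eps\to0}E^0,\qquad
\Eh\xrightarrow{\eps\to0}E^{{\rm hom},h}\xrightarrow{h\to0}E^\infty .
\end{equation}
Here $\Er$ is a one-dimensional surrogate and $E^0,E^\infty$ are deterministic. A rate is proved only for $\Er\to E^0$, which does not involve the three-dimensional rod \cite[Theorem 3.9]{DLNW}. Three questions remain. The first is the simultaneous limit $h/\eps\to\gamma$, announced in \cite[Remark 3.3]{DLNW} for later work. The second is the rate of dimension reduction, posed as an open problem in \cite[Remark 3.10]{DLNW}. The simulations there suggest $Ch^\alpha$ with $\alpha<1$ and a constant that grows as $\eps\to0$. The third is the validity of the multi-fidelity approximation $\Eh\approx\Er+\la\Eh-\Er\ra$, which is supported by numerical evidence only.

In the present paper we answer these questions and remove the smallness condition. We prove \eqref{chains} and all simultaneous limits for merely integrable $\Phi$. The limits $E^\gamma$ depend continuously on $\gamma\in[0,\infty]$. Under a spectral gap assumption we then show that
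\begin{equation}\label{intro}
\|\Eh-E^{h/\eps}\|_{L^p(\Omega)}\le C_p\,(h+\sqrt\eps)\qquad\text{for all }\eps,h\in(0,1],\ p<\infty .
\end{equation}
This holds for every Lipschitz cross-section, for anisotropic materials, and for unbounded increments such as Gaussian ones. Neither term can be improved. For a homogeneous material the rate of dimension reduction is $h$, uniformly in $\eps$. If in addition $\Phi$ is bounded, the error of the multi-fidelity approximation is $O(h\sqrt\eps)$, which is again optimal. For bounded $\Phi$ and a mixing material we also prove asymptotic normality of $\Eh$, with no condition on $h/\eps$.

Simultaneous homogenization and dimension reduction of rods was carried out qualitatively by Neukamm \cite{N} for periodic materials, and along subsequences for general materials in \cite{MV}; see \cite{HPV} for random plates. Error estimates for deterministic heterogeneous rods can be found in \cite{Majd,CVZ}. Variance bounds based on a spectral gap go back to Naddaf and Spencer and to Gloria and Otto \cite{GO}, and a quantitative central limit theorem for the effective conductance is proved in \cite{GN}. We are not aware of an earlier estimate for a random three-dimensional rod that is uniform in $h/\eps$.

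Our proof has three ingredients. First, the minimal energy is monotone in the domain. We can therefore enclose the rod between two regular tubes and never need Korn's inequality on a rough domain. Second, we compute the energy of these tubes up to $O(h)$ from the Saint-Venant solutions of the infinite straight cylinder. Here we use Griso's decomposition \cite{Griso}, an exponential estimate in the spirit of Toupin \cite{Toupin}, and the view of Saint-Venant solutions as the solutions with bounded strain, cf.\ Mielke \cite{Mielke}. Third, to reach $\sqrt\eps$ when $\eps\ll h$, we must exclude that the energy concentrates in a few thin layers. For this we combine Savar\'e's translation method \cite{Savare} with the classical choice of unknowns for laminates \cite{CKV}.

\subsubsection*{Outline of the paper}
Section~\ref{S:model} recalls the model and introduces a surrogate that is valid for all ratios $h/\eps$. The results are stated in Section~\ref{S:results} and proved in Section~\ref{S:proofs}.

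\section{Uncertainty modelling}\label{S:model}
\subsection{The three-dimensional model}
We use the setting of \cite{DLNW}, with the length of the rod scaled to one. The cross-section $S\subset\R^2$ is a bounded Lipschitz domain with $\int_Sx_2=\int_Sx_3=\int_Sx_2x_3=0$. Points are written $(x,\bar x)\in\R\times\R^2$, and $\bar x$ is identified with $(0,\bar x)$. Subvectors are denoted by $\xi_{234}=(\xi_2,\xi_3,\xi_4)$ and so on. The class $\mathcal Q(\alpha_1,\alpha_2)$, $0<\alpha_1\le\alpha_2$, consists of the quadratic forms $Q(F)=\LL F:F$ on $\R^{3\times3}$ with $\alpha_1|\sym F|^2\le Q(F)\le\alpha_2|\sym F|^2$. We identify $Q$ with the symmetric tensor $\LL$.

\begin{assumption}[Material and geometry]\label{A:model}
$(\tau_s)_{s\in\R}$ is a jointly measurable, measure preserving and ergodic group on a probability space $(\Omega,\mathcal F,\mathbb P)$ with expectation $\la\cdot\ra$. The map $Q:\Omega\to\mathcal Q(\alpha_1,\alpha_2)$ is measurable, and $\Phi\in L^1(\Omega;\R^2)$.
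\end{assumption}

For a random variable $f$ we write $f^\eps(x)=f(\tau_{x/\eps}\omega)$. For $\eps>0$ and $0<h\le1$ the rod occupies
\[
O^{\eps,h}=\big\{\big(x,h(\bar x+g^\eps(x))\big):x\in(0,1),\ \bar x\in S\big\},\qquad g^\eps(x)=\int_0^x\Phi^\eps .
\]
Fix $\bt\in\R^3$, $A_0,A_1\in\R^{2\times2}$ and $k_0,k_1\in\R$. The effective modulus is
\[
\Eh(\omega)=\inf_v\frac1{h^2}\int_{O^{\eps,h}}Q(\tau_{x/\eps}\omega,\nabla v),
\]
where $v\in C^1(\R^3;\R^3)$ is subject to
\begin{equation}\label{bc}
v(0,\bar x)=A_0\bar x+\tfrac{k_0}h\,\e_1\wedge\bar x,\qquad v(1,\bar x)=\bt+A_1\bar x+\tfrac{k_1}h\,\e_1\wedge\bar x .
\end{equation}
For bounded $\Phi$ this equals, by density, the minimum over $H^1(O^{\eps,h};\R^3)$ considered in \cite{DLNW}.

Let $\iota(\xi)=(\xi_1\e_1+\xi_{234}\wedge\bar x)\otimes\e_1$ for $\xi\in\R^4$, and let $L^2_0(\Omega)$ be the space of centered square integrable random variables. The forms used in \cite{DLNW} are
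\begin{align*}
Q^{\rm rod}(\omega,\xi)&=\inf_{\varphi\in H^1(S;\R^3)}\int_SQ\big(\omega,\iota(\xi)+(0,\nabla_{\bar x}\varphi)\big),&
Q^0(\xi)&=\inf_{\chi\in L^2_0(\Omega;\R^4)}\la Q^{\rm rod}(\cdot,\xi+\chi)\ra,\\
Q^{\rm hom}(F)&=\inf_{\chi\in L^2_0(\Omega;\R^3)}\la Q(\cdot,F+\chi\otimes\e_1)\ra,&
Q^\infty&=(Q^{\rm hom})^{\rm rod}.
\end{align*}
The value $E^{{\rm hom},h}$ is the effective modulus for the constant data $Q^{\rm hom}$ and $\la\Phi\ra$. For $0<\gamma<\infty$ we add the multi-cell formula
\begin{equation}\label{Qgamma}
Q^\gamma(\xi)=\lim_{N\to\infty}\ \inf_\varphi\ \frac1N\int_0^N\!\!\int_SQ\big(\tau_{\gamma s}\omega,\iota(\xi)+\nabla\varphi\big)\,d\bar x\,ds,
\end{equation}
where $\varphi\in H^1((0,N)\times S;\R^3)$ vanishes for $s\in\{0,N\}$. Finally,
\[
E^\gamma=Q^\gamma(\xi_*)\quad\text{for }\gamma\in[0,\infty],\qquad\xi_*=(\bt_1,k_1-k_0,0,0).
\]
By Jensen's inequality, $E^0$ and $E^\infty$ agree with the values defined in \cite{DLNW}. Unless more is said, constants depend only on $S,\alpha_1,\alpha_2$ and a bound for $\bt,A_i,k_i$.

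\subsection{The one-dimensional surrogate models}
For $g\in C([0,1];\R^2)$ define $\bP(x)\in\R^{6\times4}$ and $\bb\in\R^6$ by
\[
\bP(x)\xi=\big(\xi_1+g_1(x)\xi_4-g_2(x)\xi_3,\ \xi_2,\ \xi_3,\ \xi_4,\ x\xi_3,\ x\xi_4\big),\qquad\bb=(\xi_*,0,0).
\]
For a bounded, uniformly positive definite compliance $\cc:(0,1)\to\R^{4\times4}_{\rm sym}$ let
\[
\cS(\cc,g)=\min\Big\{\int_0^1\cc^{-1}\xi\cdot\xi\ :\ \xi\in L^2(0,1;\R^4),\ \int_0^1\bP\xi=\bb\Big\}.
\]
The minimizer is $\xi=\cc\bP^T\lambda$, where
\begin{equation}\label{dual}
\cC=\int_0^1\bP\cc\bP^T,\qquad\lambda=\cC^{-1}\bb,\qquad\cS(\cc,g)=\bb\cdot\cC^{-1}\bb .
\end{equation}
The constant $\xi_*$ is admissible, so $\cS$ is bounded independently of $g$. Adding an affine function to $g$ does not change the admissible set.

The surrogate $\Er$ of \cite{DLNW} is the minimum of $\int_0^1Q^{\rm rod}(\tau_{x/\eps}\omega,\xi)$ over $\xi=(\bar u'+r_3\Phi^\eps_1-r_2\Phi_2^\eps,r')$ with $\bar u(0)=0$, $\bar u(1)=\bt_1$, $r(0)=k_0\e_1$, $r(1)=k_1\e_1$ and $\int_0^1r_{23}=0$. For unbounded $\Phi$ we allow $\bar u\in W^{1,1}$. An integration by parts turns these conditions into $\int_0^1\bP\xi=\bb$. Thus $\Er=\cS((\bA^\eps)^{-1},g^\eps)$, where $\bA$ is the matrix of $Q^{\rm rod}$.

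If the material varies on the scale of the thickness, $\bA^{-1}$ has to be replaced. Let $\LL:\R\to\mathcal Q(\alpha_1,\alpha_2)$ be measurable and $m\in\R^4$. A \emph{Saint-Venant solution} $u_m$ is an equilibrium displacement of $\R\times S$ with traction-free boundary, with resultant force $m_1\e_1$ and resultant moment $m_{234}$ in almost every cross-section, and with uniformly bounded energy on pieces of unit length; see \eqref{SV} for the weak form. With $\zeta(s)=(1-|s|)_+$ we define a symmetric matrix $\cc[\LL](s)$ by
\[
\cc[\LL](s)m\cdot m=\int_\R\zeta(s-s')\int_S\LL(s')\nabla u_m:\nabla u_m\,d\bar x\,ds',
\]
and we set $\cc_\gamma(\omega)=\cc[\LL(\tau_{\gamma\,\cdot}\,\omega)](0)$ for $0\le\gamma<\infty$ and $\cc_\infty=\cc[\LL^{\rm hom}](0)$.

\begin{lemma}[Local compliance]\label{L:c}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item $u_m$ exists and is unique up to a rigid displacement, and $C^{-1}\Id\le\cc[\LL]\le C\,\Id$.
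\item If $\LL$ is constant, then $\cc[\LL]=\bA^{-1}$. In particular $\cc_0(\omega)=\bA(\omega)^{-1}$.
\item Almost surely, $\gamma\mapsto\cc_\gamma(\omega)$ is continuous on $[0,\infty]$.
\end{enumerate}
\end{lemma}
The proof is given in Section~\ref{S:SV}.

\section{Analytical results}\label{S:results}
Assumption~\ref{A:model} is in force throughout.

\subsection{Qualitative convergence results}
\begin{theorem}[Convergence in all regimes]\label{T:qual}
The limit \eqref{Qgamma} exists almost surely, and $Q^\gamma(\xi)=\la\cc_\gamma\ra^{-1}\xi\cdot\xi$ for all $\gamma\in[0,\infty]$. In particular $\gamma\mapsto E^\gamma$ is continuous on $[0,\infty]$. Moreover, the following holds almost surely.
\begin{enumerate}[label=(\alph*)]
\item All four limits in \eqref{chains} are valid.
\item $\Eh-E^{h/\eps}\to0$ as $(\eps,h)\to0$. Hence $\Eh\to E^\gamma$ if in addition $h/\eps\to\gamma\in[0,\infty]$.
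\end{enumerate}
\end{theorem}

\subsection{Quantitative convergence results}
The first estimate is pathwise and needs no decay of correlations.

\begin{theorem}[Rate of dimension reduction]\label{T:dim}
Almost surely, for all $\eps>0$ and $0<h\le1$,
\[
\big|\Eh-\cS(\cc_{h/\eps}^\eps,g^\eps)\big|\le Ch\big(1+\|\Phi^\eps\|_{L^2(0,1)}\big)^4 .
\]
If $Q$ does not depend on $\omega$, then $\cS(\cc^\eps_{h/\eps},g^\eps)=\Er$, and therefore $\la|\Eh-\Er|\ra\le C(1+\la|\Phi|^4\ra)\,h$. For every $Q$ we have $|E^{{\rm hom},h}-E^\infty|\le C(1+|\la\Phi\ra|)^4h$.
\end{theorem}

We quantify ergodicity as in \cite[Assumption 3.6]{DLNW}. The Lipschitz condition is imposed there on $\bA$ and $\Phi$. We impose it on $\LL$ and $\Phi$, since $\Eh$ depends on the whole tensor.

\begin{assumption}[Spectral gap]\label{A:SG}
$\Omega=L^1_{\rm loc}(\R;\R^n)$, $\tau_s\omega=\omega(\cdot+s)$, and there is $\rho>0$ such that every random variable $F$ satisfies
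\[
\Var F\le\rho^{-2}\Big\la\int_\R(\partial^{\rm fct}_sF)^2ds\Big\ra,\qquad
\partial^{\rm fct}_sF=\sup_{\dot\omega}\ \limsup_{r\to0}\frac{F(\omega+r\dot\omega)-F(\omega)}r .
\]
The supremum runs over all $\dot\omega$ with $|\dot\omega|\le1$ and support in $[s-1,s+1]$. Furthermore, for all $\omega,\omega'$,
\[
|\LL(\omega)-\LL(\omega')|+|\Phi(\omega)-\Phi(\omega')|\le C_0\|\omega-\omega'\|_{L^\infty(-1,1)} .
\]
\end{assumption}

Under this assumption constants may also depend on $\rho$ and $C_0$. We denote by $\mathscr C$ a nonnegative random variable, which may depend on $\eps$ and $h$, with $\la\exp(\mathscr C/C)\ra\le2$.

\begin{theorem}[Convergence rate of the effective modulus]\label{T:rate}
Let Assumption~\ref{A:SG} hold. Then for all $\eps,h\in(0,1]$,
\[
|\Eh-E^{h/\eps}|\le Ch\big(1+\|\Phi^\eps\|_{L^2(0,1)}\big)^4+\mathscr C\sqrt\eps .
\]
In particular \eqref{intro} holds, with $C_p$ depending also on $p$ and $|\la\Phi\ra|$.
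\end{theorem}

\begin{theorem}[Fluctuations]\label{T:fluc}
Let Assumption~\ref{A:SG} hold and let $|\Phi|\le M$ for some $M<\infty$, on which the constants may depend. Let $\eps,h\in(0,1]$.
\begin{enumerate}[label=(\alph*)]
\item (Concentration). $|\Eh-\la\Eh\ra|\le\mathscr C\sqrt\eps$.
\item (Multi-fidelity approximation). If $Q$ does not depend on $\omega$, then
\[
\big|\Eh-\Er-\la\Eh-\Er\ra\big|\le\mathscr C\,h\sqrt\eps .
\]
\item (Asymptotic normality). Suppose that $\sup|\mathbb P(B\cap B')-\mathbb P(B)\mathbb P(B')|\to0$ as $r\to\infty$, where $B$ and $B'$ range over the events determined by $\LL(\tau_s\omega)$ for $s\le0$ and for $s\ge r$, respectively. Then $\mathscr F=\eps^{-1/2}(\Eh-\la\Eh\ra)$ satisfies, for every $z\in\R$,
\[
\la e^{iz\mathscr F}\ra-e^{-z^2\Var(\mathscr F)/2}\to0\qquad\text{as }(\eps,h)\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{proposition}[Optimality]\label{P:opt}
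For every $S$ there are examples of the following behavior. In (a)--(c), Assumption~\ref{A:SG} holds, $\Phi$ is bounded, $c>0$, and the bounds are valid for all small $\eps$ and $h$.
\begin{enumerate}[label=(\alph*)]
\item $Q$ is deterministic and $\Eh-\Er=\Eh-E^{h/\eps}\ge ch$.
\item $\Var\Eh\ge c\eps$.
\item $Q$ is deterministic and $\Var(\Eh-\Er)\ge ch^2\eps$.
\item Assumption~\ref{A:model} holds except that $\la|\Phi|^p\ra<\infty$ only for $p<1$, and $\Er$ does not converge to $E^0$ in probability.
\end{enumerate}
\end{proposition}

\begin{remark}[Range of the multi-fidelity method]
For deterministic $Q$ we show in \eqref{closed} that $\Er=E^0-(\bA\xi_*)_1^2\,\varkappa/(1+\bA_{11}\varkappa)$, where $\varkappa=\varkappa(g^\eps)$ is an explicit quadratic functional whose moments are of order $\eps$. So the surrogate fluctuates on the scale $\eps$. By Theorem~\ref{T:fluc}(b) it captures the fluctuations of the rod on this scale if $h\ll\sqrt\eps$. By Proposition~\ref{P:opt}(c) this range cannot be enlarged in general.
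\end{remark}

\begin{remark}[The endpoints]\label{R:end}
If the paths of $\LL$ are uniformly $\alpha$-H\"older continuous, then $|\cc_\gamma-\cc_0|\le C\gamma^\alpha$ by \eqref{holder} below. In that case $\cS(\cc^\eps_{h/\eps},g^\eps)$ and $E^{h/\eps}$ may be replaced by $\Er$ and $E^0$ at the cost of $C(h/\eps)^\alpha$. We do not prove a rate for $E^\gamma\to E^\infty$, nor for $\Eh\to E^{{\rm hom},h}$ at fixed $h$.
\end{remark}

\section{Proofs of the analytical results}\label{S:proofs}
We write $a\lesssim b$ for $a\le Cb$, and $a=O(b)$ for $|a|\lesssim b$. Rigid displacements are the maps $y\mapsto a+r\wedge y$. Besides Birkhoff's theorem we use four known results.

\begin{itemize}
\item[(K)] Korn's inequality $\inf_{\varrho\text{ rigid}}\|\nabla(v-\varrho)\|_{L^2(D)}\le C\|\sym\nabla v\|_{L^2(D)}$ holds on bounded John domains, with a constant depending only on the John constant \cite{ADM,DRS}. In particular it is uniform over uniformly bi-Lipschitz images of $(0,1)\times S$.
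\item[(V)] There are $V\in C_c^\infty(\R^2;\R^2)$ and $\delta_0>0$ such that $B(\bar y-\delta V(\bar y),2\delta)\subset S$ for all $\bar y\in S$ and $0<\delta\le\delta_0$ \cite[Section 2.1]{EG}.
\item[(H)] For almost every $\omega$ the following holds \cite[Chapter 12]{JKO}. If $\gamma_n\to\infty$, $u_n\rightharpoonup u$ in $H^1$ of a bounded open subset of $\R^3$, and $\sigma_n=\LL(\tau_{\gamma_ny_1}\omega)\nabla u_n$ is divergence free, then $\sigma_n\rightharpoonup\LL^{\rm hom}\nabla u$ in $L^2$.
\item[(SG)] Assumption~\ref{A:SG} implies $\|F-\la F\ra\|_{L^p(\Omega)}\le Cp\,\|(\int_\R(\partial_s^{\rm fct}F)^2ds)^{1/2}\|_{L^p(\Omega)}$ for all $p\ge2$ \cite[Proposition 1.10]{DG}.
\end{itemize}
We decrease $\delta_0$ so that $\id\pm\delta V$ are diffeomorphisms. Since $(\id+\delta V)^{-1}(\bar y+z)=\bar y+z-\delta V(\bar y)+O(\delta^2)$ for $|z|\le\delta$, we may also assume by (V) that
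\begin{equation}\label{nested}
(\id-\delta V)(S)\subset S+z\subset(\id+\delta V)(S)\qquad\text{for }|z|\le\delta\le\delta_0 .
\end{equation}

\subsection{Enclosing tubes and decomposition of displacements}\label{S:dec}
We fix $h\in(0,1]$, a measurable $\LL:\R\to\mathcal Q(\alpha_1,\alpha_2)$ with forms $Q(s,\cdot)$, and a continuous $g$ with $g(0)=0$. In the applications $\LL(s)=\LL(\tau_{\gamma s}\omega)$, $\gamma=h/\eps$ and $g=g^\eps$. Put
\[
N=1/h,\qquad G(s)=g(hs),\qquad\Gamma(s)=(s,G(s)),\qquad\Lambda=1+\|g\|_\infty,\qquad Z_I=I\times S,
\]
and extend $G$ to $\R$ by constants. Functions of $s\in(0,N)$ are also regarded as functions of $x=hs\in(0,1)$. The cells $I_k=(k,k+1)\cap(0,N)$ and $Z_k=Z_{I_k}$ are indexed by the integers $0\le k<N$.

For a bounded open set $T\subset(0,N)\times\R^2$ let $E(T)$ be the infimum of $h\int_TQ(s,\nabla v)$ over all $v\in C^1(\R^3;\R^3)$ with
\begin{equation}\label{bcN}
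v(0,\bar y)=A_0\bar y+Nk_0\e_1\wedge\bar y,\qquad v(N,\bar y)=N\bt+A_1\bar y+Nk_1\e_1\wedge\bar y .
\end{equation}
Clearly $E(T)$ increases with $T$. Stretching space and displacement by the factor $N$ shows that the effective modulus is $E:=E(\{\Gamma(s)+\bar y:(s,\bar y)\in Z_{(0,N)}\})$. We use two types of parametrizations $\Psi$ on $Z_{(0,N)}$.

\begin{enumerate}[label=(\roman*)]
\item If $|g'|\le M$, we take $\Psi(s,\bar y)=\Gamma(s)+\bar y$. For this type, constants may depend on $M$.
\item For general $g$ let $d_k=\osc_{[k-1,k+2]}G$, and suppose that $\max_kd_k\le c_0$ for a small constant $c_0$. Let $\hat G$ and $\delta$ be the piecewise affine functions with values $G(k)$ and $\osc_{[k-1,k+1]}G$ at the integers $k$. On $I_k$ we have $|G-\hat G|\le\delta\le d_k$ and $|\hat G'|,|\delta'|\le d_k$. We take
\[
\Psi^\pm(s,\bar y)=\big(s,\hat G(s)+\bar y\pm\delta(s)V(\bar y)\big),\qquad T^\pm=\Psi^\pm(Z_{(0,N)}).
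\]
By \eqref{nested} the rod lies between $T^-$ and $T^+$. Hence
\begin{equation}\label{sandwich}
E(T^-)\le E\le E(T^+),\qquad|\Psi^\pm-\Gamma-\bar y|+|\nabla\Psi^\pm-\Id|\lesssim d_k\ \text{ on }Z_k .
\end{equation}
\end{enumerate}
In both cases $\Psi$ is bi-Lipschitz, so $E(\Psi(Z_{(0,N)}))$ is a minimum over $H^1$.

A \emph{pair} $X=(\kappa,w)$ on an interval $I$ consists of $\kappa:I\to\R^6$ and $w:Z_I\to\R^3$, of class $L^2$ and $H^1$ over bounded subintervals, such that each $w(s,\cdot)$ is orthogonal in $L^2(S)$ to the maps $\bar y\mapsto U+r\wedge\bar y$. We set $\kappa^\flat=(\kappa_1,\kappa_{456})$ and
\[
|X|^2(s)=|\kappa(s)|^2+\int_S\big(|w|^2+|\nabla w|^2\big)(s,\bar y)\,d\bar y,\qquad\|X\|_k^2=\int_{I_k}|X|^2ds,\qquad\|X\|^2=h\sum_k\|X\|_k^2 .
\]
The space $\cX(I)$ consists of the pairs with $\int_I|X|^2<\infty$ and $w=0$ on $\partial I\times S$.

Following \cite{Griso}, we write an $H^1$ displacement $v$ of the tube as
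\begin{equation}\label{dec}
v\circ\Psi=a(s)+r(s)\wedge\Psi+w,\qquad\kappa=(a'+r'\wedge\Gamma,\ r'),
\end{equation}
with $a,r\in H^1$ and a pair $X=(\kappa,w)$. For type (i) this is an orthogonal projection in each cross-section. For type (ii) we have $a+r\wedge\Psi=U+r\wedge(\bar y\pm\delta V)$ with $U=a+r\wedge(s,\hat G)$. The linear system for $(U,r)$ is then an $O(\delta)$ perturbation of the previous one and is Lipschitz in $s$. So in both cases the decomposition exists and is unique, and pairs correspond bijectively to displacements modulo rigid ones. The first row of $\nabla\Psi$ is $\e_1^T$, and the chain rule gives
\[
(\sym\nabla v)\circ\Psi=\sD_\Psi X:=\sym\Big[\big(\kappa_{123}+\kappa_{456}\wedge(\Psi-\Gamma)\big)\otimes\e_1+\nabla w\,(\nabla\Psi)^{-1}\Big].
\]
We write $\sD$ for this operator on the straight cylinder. For a scalar Lipschitz function $\phi(s)$,
\begin{equation}\label{product}
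\sD_\Psi(\phi X)=\phi\,\sD_\Psi X+\phi'\sym(w\otimes\e_1).
\end{equation}
For type (i), $\int_I|X|^2\lesssim\|(v-\varrho)\circ\Psi\|^2_{H^1(Z_I)}$ for every rigid $\varrho$. Thus (K) and Poincar\'e's inequality, applied on unit intervals, give
\begin{equation}\label{korn}
\int_I|X|^2\lesssim\int_{Z_I}|\sD_\Psi X|^2\qquad\text{whenever }|I|\ge1 .
\end{equation}

It remains to rewrite \eqref{bcN}. On the end faces $i=0,1$ we decompose the term $A_i\bar y$ as in \eqref{dec}, with components $a_i,r_i,w_i$. Then $|r_i|+\|w_i\|_{H^1(S)}\lesssim1$, $|a_i\cdot\e_1|\lesssim\Lambda$ and $|a_i|\lesssim N+\Lambda$. The other terms in \eqref{bcN} are rigid. Hence a pair comes from an admissible displacement if and only if $w$ has the end values $w_0,w_1$ and
\[
h\int_0^N\kappa_{456}\,ds=(k_1-k_0)\e_1+h(r_1-r_0),\qquad h\int_0^N(\kappa_{123}+\Gamma\wedge\kappa_{456})\,ds=\bt+h(a_1-a_0).
\]
Here $\Gamma\wedge\kappa_{456}=(G_1\kappa_6-G_2\kappa_5,\ G_2\kappa_4-s\kappa_6,\ s\kappa_5-G_1\kappa_4)$. We multiply the second and third components of the last identity by $-h$ and $h$, and define
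\[
\bP_h\kappa=\bP\kappa^\flat+h\,(0,0,0,0,\ \kappa_3-g_1\kappa_4,\ -\kappa_2-g_2\kappa_4),\qquad\Xb=\big(0,(1-s)_+w_0+(s-N+1)_+w_1\big).
\]
Then $E(\Psi(Z_{(0,N)}))$ equals
\begin{equation}\label{problem}
\min\Big\{h\int_{Z_{(0,N)}}Q(s,\sD_\Psi X)\det\nabla\Psi\ :\ X\in\Xb+\cX(0,N),\ \int_0^1\bP_h\kappa\,dx=\bb_h\Big\}
\end{equation}
for a vector $\bb_h=\bb+O(h\Lambda)$. For type (i), $r_i$ and $w_i$ do not depend on $g$, and $r_i$ is parallel to $\e_1$. In that case $\bb_h$ is an affine function of $g(1)$ with slope $O(h^2)$.

For type (i) we also define a symmetric matrix $\cK\in\R^{6\times6}$ by letting $\bz\cdot\cK\bz$ be the minimum \eqref{problem} with $\Xb=0$ and $\bb_h=\bz$. Statements on $\cK$ are obtained below by running the proof for $E$ with $\Xb=0$ and $\bb=\bb_h=\bz$, $|\bz|\le1$, and polarizing.

\subsection{Saint-Venant solutions: Proof of Lemma~\ref{L:c}}\label{S:SV}
\begin{lemma}[Weighted estimate]\label{L:weight}
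Let $I=\R$ and $\Psi=\id$, or let $I=(0,N)$ and $\Psi$ be of type (i). Let $X$ be a pair with $w=0$ on $\partial I\times S$, such that the integrals of $|X|^2$ over unit intervals are bounded. Suppose that
\[
\int_{Z_I}\LL\sD_\Psi X:\sD_\Psi\tilde X=\int_If\cdot\tilde\kappa+\int_{Z_I}F:\sD_\Psi\tilde X
\]
for all $\tilde X=(\tilde\kappa,\tilde w)\in\cX(I)$ with bounded support. Then, for a constant $\nu>0$ and all $s_0$,
\[
\int_Ie^{-\nu|s-s_0|}|X|^2\lesssim\int_Ie^{-\nu|s-s_0|}\big(|f|^2+\|F\|^2_{L^2(S)}\big).
\]
\end{lemma}
\begin{proof}
Let $\phi=e^{-\nu|s-s_0|}$ with $\nu\le1$. By a cutoff argument we may test with $\phi X$. Using \eqref{korn} on unit intervals, and then \eqref{product}, we get
\[
\int\phi|X|^2\lesssim\int\phi\,Q(s,\sD_\Psi X)\lesssim\nu\int\phi|X|^2+\int\phi\big(|f|+\|F\|_{L^2(S)}\big)|X| .
\]
For small $\nu$ the claim follows from Young's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:c}]
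In terms of pairs, a Saint-Venant solution is a pair $Y_m$ on $\R$ with
\begin{equation}\label{SV}
\sup_s\int_s^{s+1}|Y_m|^2<\infty,\qquad\int_{Z_\R}\LL\sD Y_m:\sD\tilde X=\int_\R m\cdot\tilde\kappa^\flat
\end{equation}
for all $\tilde X\in\cX(\R)$ with bounded support.

\step1{Proof of (a)}
Replace $m$ by $m1_{(-n,n)}$. By \eqref{korn} and the Lax--Milgram lemma there is a solution in $\cX(\R)$. Lemma~\ref{L:weight} bounds its norm on each unit interval by $C|m|$. A weak limit as $n\to\infty$ satisfies \eqref{SV} with the same bound. Uniqueness also follows from Lemma~\ref{L:weight}. Testing with pairs $(\tilde\kappa,0)$ identifies the resultants, and so $|m|\lesssim\|\sD Y_m(s)\|_{L^2(S)}$ for almost every $s$. This proves (a). By uniqueness $\cc[\cdot]$ commutes with translations, whence
\begin{equation}\label{stat}
\cc[\LL(\tau_{\gamma\,\cdot}\,\omega)](x/h)=\cc^\eps_\gamma(x)\qquad\text{for }\gamma=h/\eps .
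\end{equation}

\step2{Proof of (b)}
By uniqueness $Y_m=(\kappa,w)$ does not depend on $s$. Test \eqref{SV} with a cutoff function times an $s$-independent pair. This shows that $Y_m$ minimizes $\int_SQ(\sD Y)-2m\cdot\kappa^\flat$ among such pairs. The strains of those with $\kappa^\flat=\xi$ are exactly the fields $\sym(\iota(\xi)+(0,\nabla_{\bar y}\varphi))$, $\varphi\in H^1(S;\R^3)$, the rigid part of $\varphi$ accounting for $\kappa_{23}$. Hence
\begin{equation}\label{const}
\kappa^\flat=\bA^{-1}m,\qquad\cc[\LL]=\bA^{-1}.
\end{equation}

\step3{Proof of (c)}
Let $\gamma_n\in[0,\infty)$ converge to $\gamma\in[0,\infty]$. Let $Y^n=(\kappa^n,w^n)$ solve \eqref{SV} for $\LL_n=\LL(\tau_{\gamma_n\cdot}\,\omega)$, and put $\sigma_n=\LL_n\sD Y^n$. Along a subsequence, $Y^n\rightharpoonup Y$ on bounded intervals.

If $\gamma<\infty$, then $\LL_n\to\LL_*:=\LL(\tau_{\gamma\,\cdot}\,\omega)$ in $L^1_{\rm loc}$. For $\gamma>0$ this is the continuity of dilations. For $\gamma=0$ it holds because $0$ is almost surely a Lebesgue point of $s\mapsto\LL(\tau_s\omega)$, by stationarity. Thus $\sigma_n\rightharpoonup\LL_*\sD Y$. If $\gamma=\infty$, the same holds with $\LL_*=\LL^{\rm hom}$ by (H). So $Y$ solves \eqref{SV} for $\LL_*$. Testing with $\zeta Y^n$ gives
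\[
\cc_{\gamma_n}m\cdot m=\int\zeta\,m\cdot(\kappa^n)^\flat-\int\zeta'\,\sigma_n\e_1\cdot w^n .
\]
By Rellich's theorem the right-hand side converges to the same expression for $Y$, which equals $\cc_\gamma m\cdot m$. The argument also shows that $\cc[\cdot](0)$ is continuous on $L^1_{\rm loc}$, so $\cc_\gamma$ is measurable.
\end{proof}

Let $Y_m$ and $Y^0_m$ be the solutions for $\LL(\tau_{\gamma\,\cdot}\,\omega)$ and for the constant tensor $\LL(\omega)$. Lemma~\ref{L:weight} applies to their difference with $F=(\LL(\omega)-\LL(\tau_{\gamma s}\omega))\sD Y_m^0$. Since $Y^0_m$ does not depend on $s$, we obtain the bound used in Remark~\ref{R:end}:
\begin{equation}\label{holder}
|\cc_\gamma(\omega)-\cc_0(\omega)|^2\lesssim\int_\R e^{-\nu|s|}|\LL(\tau_{\gamma s}\omega)-\LL(\omega)|^2ds .
\end{equation}

We shall superpose Saint-Venant solutions with varying loads. For a Lipschitz map $\phi:[0,N]\to\R^4$ put $Y_\phi=\sum_j\phi_jY_{\e_j}$ and $\sE_\phi=\sum_j\phi_j\sD Y_{\e_j}$. By \eqref{product},
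\begin{equation}\label{sup1}
\|\sE_\phi\|_{L^2(Z_k)}\lesssim\|\phi\|_{L^\infty(I_k)},\qquad\|\sD Y_\phi-\sE_\phi\|_{L^2(Z_k)}\lesssim\|\phi'\|_{L^\infty(I_k)} .
\end{equation}
If $X=(\kappa,w)$ is a pair on $(0,N)$ and either $w$ or $\phi$ vanishes at both ends, we may test the equation for $Y_{\e_j}$ with $\phi_jX$, extended by zero. Summing over $j$ gives
\begin{equation}\label{sup2}
\Big|\int_{Z_{(0,N)}}\LL\sE_\phi:\sD X-\int_0^N\phi\cdot\kappa^\flat ds\Big|\lesssim\sum_k\|\phi'\|_{L^\infty(I_k)}\|X\|_k .
\end{equation}

\subsection{Dimension reduction: Proof of Theorem~\ref{T:dim}}
Let $\cC,\lambda,\cS$ be given by \eqref{dual} with $\cc(x)=\cc[\LL](x/h)$. Put $\eta_k=d_k+h\Lambda$ and $\eta=(h\sum_k\eta_k^2)^{1/2}\ge h\Lambda$.

\begin{proposition}[Deterministic error estimate]\label{P:det}
There is $c_0>0$ such that $|E-\cS|\lesssim\Lambda\eta$ whenever $\max_kd_k\le c_0$ and $\Lambda\eta\le c_0$. If in addition $g=0$, then $|\cK-\cC^{-1}|\lesssim h$.
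\end{proposition}
\begin{proof}
Integrals without a domain are taken over $Z_{(0,N)}$. Let $\sD^\pm=(\det\nabla\Psi^\pm)^{1/2}\sD_{\Psi^\pm}$, so that the energy in \eqref{problem} is $h\int Q(s,\sD^\pm X)$. By \eqref{sandwich},
\begin{equation}\label{pert}
\|\sD^\pm X-\sD X\|_{L^2(Z_k)}\lesssim d_k\|X\|_k .
\end{equation}
For small $c_0$ this and \eqref{korn} show that the energy is comparable to $\|X\|^2$.

\step1{Two approximate identities}
For $\mu\in\R^6$ let
\[
m_\mu=\bP^T\mu=(\mu_1,\ \mu_2,\ \mu_3+x\mu_5-g_2\mu_1,\ \mu_4+x\mu_6+g_1\mu_1),\qquad|\mu|_*=\|m_\mu\|_{L^2(0,1)} .
\]
Let $\hat m_\mu(s)$ be the same expression with $\hat G$ in place of $G$. Suppose that $|\mu|_*\le1$. Then $|\mu_1|\le1$ and
\begin{equation}\label{mbounds}
|\mu|+|m_\mu|+|\hat m_\mu|\lesssim\Lambda,\qquad|\hat m_\mu'(s)|+|m_\mu(s')-\hat m_\mu(s)|\lesssim\eta_k\quad\text{for }s\in I_k,\ |s'-s|\le1 .
\end{equation}
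In particular $\mu\cdot\bP_h\kappa=m_\mu\cdot\kappa^\flat+O(h\Lambda^2|\kappa|)$ and $\mu\cdot(\bb_h-\bb)=O(\Lambda\eta)$. From \eqref{sup2} and the Cauchy--Schwarz inequality we get
\begin{equation}\label{idA}
h\int\LL\sE_{\hat m_\mu}:\sD X=\mu\cdot\int_0^1\bP_h\kappa\,dx+O(\Lambda\eta\|X\|)\qquad\text{for }X\in\cX(0,N).
\end{equation}
If also $|\tilde\mu|_*\le1$, then
\begin{equation}\label{idB}
h\int\LL\sE_{\hat m_\mu}:\sE_{\hat m_{\tilde\mu}}=\mu\cdot\cC\tilde\mu+O(\Lambda\eta).
\end{equation}
Indeed, let $q_{ij}(s)=\int_S\LL\sD Y_{\e_i}:\sD Y_{\e_j}$. Then $\int_s^{s+1}|q|\lesssim1$ and $\cc[\LL]=\zeta*q$, so
\[
\mu\cdot\cC\tilde\mu=h\int_{-1}^{N+1}q:\zeta*\big(1_{(0,N)}\,m_\mu\otimes m_{\tilde\mu}\big)\,ds .
\]
On $I_k\cap(1,N-1)$ the convolution equals $\hat m_\mu\otimes\hat m_{\tilde\mu}+O(\Lambda\eta_k)$, by \eqref{mbounds}. The remaining values of $s$ contribute $O(h\Lambda^2)$ to both sides of \eqref{idB}.

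Since $|\lambda|_*^2\lesssim\lambda\cdot\cC\lambda=\cS\lesssim1$, these estimates apply to $\lambda$. We abbreviate $\hat m=\hat m_\lambda$.

\step2{Proof of the lower bound}
Let $X$ minimize \eqref{problem} for $\Psi^-$. We may assume $E(T^-)\le\cS$, so that $\|X\|\lesssim1$. By convexity, and then by \eqref{sup1} and \eqref{pert},
\begin{align*}
E(T^-)&\ge2h\int\LL\sE_{\hat m}:\sD^-X-h\int Q(s,\sE_{\hat m})\\
&=2h\int\LL\sE_{\hat m}:\sD(X-\Xb)-h\int Q(s,\sE_{\hat m})+O(\Lambda\eta).
\end{align*}
By \eqref{idA} and \eqref{idB} this equals $2\lambda\cdot\bb_h-\lambda\cdot\cC\lambda+O(\Lambda\eta)=\cS+O(\Lambda\eta)$.

\step3{Proof of the upper bound}
Now $\Xb$ and $\bb_h$ refer to $\Psi^+$. Let $\chi=\min\{1,s,N-s\}$ and $X^0=(\kappa^0,w^0)=Y_{\chi\hat m}\in\cX(0,N)$. The numbers $M_k=1+\sup_{I_k}|\hat m|$ satisfy $M_k\lesssim\Lambda$ and, by \eqref{mbounds}, $h\sum_kM_k^2\lesssim1+\eta^2+h\Lambda^2\lesssim1$. We have $\|X^0\|_k\lesssim M_k$ and thus $\|X^0\|\lesssim1$. By \eqref{sup1} and \eqref{pert},
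\[
\|\sD X^0-\sE_{\hat m}\|_{L^2(Z_k)}+\|\sD^+(X^0+\Xb)-\sE_{\hat m}\|_{L^2(Z_k)}\lesssim M_k\eta_k,
\]
except on at most three cells at the ends, where the left-hand side is $O(\Lambda)$. The sum of these errors over $k$, multiplied by $h$, is $O(\eta)$. The fields they are paired with below have norm $O(\Lambda)$ on each cell. Therefore \eqref{idB} gives
\begin{equation}\label{almost}
h\int Q\big(s,\sD^+(X^0+\Xb)\big)=\cS+O(\Lambda\eta),
\end{equation}
while \eqref{idA} and \eqref{idB} give $\mu\cdot\int_0^1\bP_h\kappa^0=\mu\cdot\cC\lambda+O(\Lambda\eta)$ for $|\mu|_*\le1$.

Since $\cC\lambda=\bb$, the defect $\bz=\bb_h-\int_0^1\bP_h\kappa^0$ satisfies $|\mu\cdot\bz|\lesssim\Lambda\eta|\mu|_*$ for all $\mu$. Also $\|\bP_h^T\mu\|_{L^2(0,1)}\ge(1-Ch\Lambda^2)|\mu|_*\ge\frac12|\mu|_*$. So we can choose $\mu$ such that $\kappa^1=\bP_h^T\mu$ solves $\int_0^1\bP_h\kappa^1=\bz$, and then
\[
\|\kappa^1\|^2_{L^2(0,1)}=\mu\cdot\bz\lesssim\Lambda\eta\,\|\kappa^1\|_{L^2(0,1)} .
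\]
The pair $X^0+\Xb+(\kappa^1,0)$ is admissible in \eqref{problem}, and by \eqref{almost} its energy is $\cS+O(\Lambda\eta)$. With \eqref{sandwich} the first claim follows. For $g=0$ we have $\Psi^\pm=\id$, $\Lambda\eta\lesssim h$ and $|\cC^{-1}|\lesssim1$, so the same proof gives the claim on $\cK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dim}]
By \eqref{stat}, $\cS=\cS(\cc^\eps_{h/\eps},g^\eps)$. Let $R=1+\|\Phi^\eps\|_{L^2(0,1)}$. By the Cauchy--Schwarz inequality, $\Lambda\le R$ and $\sum_kd_k^2\le9hR^2$. Hence $\Lambda\eta\lesssim hR^2$. If $hR^2$ is below a small constant, Proposition~\ref{P:det} gives $|\Eh-\cS|\lesssim hR^2$. Otherwise we interpolate the data \eqref{bc} linearly in $x$ and find $\Eh+\cS\lesssim\Lambda^2\lesssim hR^4$.

The statement for deterministic $Q$ follows from Lemma~\ref{L:c}(b) and Jensen's inequality. The last statement is the case of the data $Q^{\rm hom},\la\Phi\ra$. There $g$ is affine and $\cc$ is constant, so $\xi_*$ is the minimizer and $\cS=E^\infty$.
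\end{proof}

\subsection{Homogenization: Proof of Theorem~\ref{T:qual}}
Let $\bP^\circ$ be the matrix $\bP$ for $g=0$, and put
\[
\cC^\eps_\gamma=\int_0^1\bP^\circ\cc_\gamma^\eps(\bP^\circ)^T,\qquad\bar\cC_\gamma=\la\cC^\eps_\gamma\ra,\qquad\tilde g^\eps(x)=g^\eps(x)-x\la\Phi\ra .
\]
Both matrices are bounded and uniformly positive definite. By Birkhoff's theorem, $\|\tilde g^\eps\|_\infty\to0$ almost surely.

\begin{proof}[Proof of Theorem~\ref{T:qual}]
We proceed in four steps.
\step1{A uniform ergodic theorem}
We claim that almost surely
\begin{equation}\label{unif}
\sup_{\gamma\in[0,\infty]}|\cC^\eps_\gamma-\bar\cC_\gamma|\to0\qquad\text{as }\eps\to0 .
\end{equation}
For a single $\gamma$ this follows from Birkhoff's theorem, as $\bP^\circ$ is continuous. Let $\vartheta>0$. By Lemma~\ref{L:c}(c), dominated convergence and compactness, $[0,\infty]$ is covered by finitely many intervals $U$ with $\la\osc_{\gamma\in U}\cc_\gamma\ra\le\vartheta$. Apply Birkhoff's theorem to these oscillations and to one $\cc_\gamma$ from each $U$. The upper limit in \eqref{unif} is then $O(\vartheta)$, which proves the claim. Dominated convergence also shows that $\gamma\mapsto\la\cc_\gamma\ra$ is continuous.

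\step2{Identification of $Q^\gamma$}
For $\gamma=\infty$ the formula $Q^\gamma(\xi)=\la\cc_\gamma\ra^{-1}\xi\cdot\xi$ is Lemma~\ref{L:c}(b). For $\gamma=0$ we use in addition that the matrix of $Q^0$ is the harmonic mean of $\bA$.

Let $0<\gamma<\infty$, $g=0$, $h=1/N$ and $\eps=h/\gamma$. The maps $\varphi$ in \eqref{Qgamma} correspond to the pairs in $\cX(0,N)$ with $\int_0^1\bP_h\kappa=0$, and $\sym\iota(\xi)$ is the strain of the pair $((\xi_1,0,0,\xi_{234}),0)$. So the infimum in \eqref{Qgamma} equals $\bz\cdot\cK\bz$ with $\bz=\int_0^1\bP^\circ\xi$. By Proposition~\ref{P:det} and \eqref{unif} it tends to
\[
\bz\cdot\bar\cC_\gamma^{-1}\bz=\min\Big\{\int_0^1\la\cc_\gamma\ra^{-1}\tilde\xi\cdot\tilde\xi\ :\ \int_0^1\bP^\circ\tilde\xi=\bz\Big\}=\la\cc_\gamma\ra^{-1}\xi\cdot\xi .
\]
The last equality follows from Jensen's inequality, because the constraint forces $\int_0^1\tilde\xi=\xi$. It also shows that $E^\gamma=\bb\cdot\bar\cC_\gamma^{-1}\bb$ for all $\gamma\in[0,\infty]$.

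\step3{Proof of (b)}
For all $\gamma\in[0,\infty]$ we have
\begin{equation}\label{1D}
|\cS(\cc^\eps_\gamma,g^\eps)-E^\gamma|\lesssim|\cC^\eps_\gamma-\bar\cC_\gamma|+\|\tilde g^\eps\|_{L^2(0,1)} .
\end{equation}
Indeed, we may replace $g^\eps$ by $\tilde g^\eps$ in $\cS$. If the right-hand side is small, \eqref{1D} follows from \eqref{dual} and the local Lipschitz continuity of matrix inversion. Otherwise it holds because the left-hand side is bounded.

As $(\eps,h)\to0$, $\Lambda$ stays bounded and $\max_kd_k\le3h|\la\Phi\ra|+2\|\tilde g^\eps\|_\infty\to0$. So $\Lambda\eta\to0$, and (b) follows from Proposition~\ref{P:det}, \eqref{1D} and \eqref{unif}.

\step4{Proof of (a)}
Fix $\eps$ and let $h\to0$. Since $g^\eps$ is uniformly continuous, Proposition~\ref{P:det} gives $\Eh-\cS(\cc^\eps_{h/\eps},g^\eps)\to0$. By Lemma~\ref{L:c} and Fubini's theorem, $\cc^\eps_{h/\eps}\to(\bA^\eps)^{-1}$ boundedly and almost everywhere. Hence $\Eh\to\Er$ by \eqref{dual}. The limit $\Er\to E^0$ is \eqref{1D} with $\gamma=0$, and $E^{{\rm hom},h}\to E^\infty$ is contained in Theorem~\ref{T:dim}.

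Finally fix $h$. For $|\delta|\le\delta_0$ consider the Lipschitz domain
\[
O_\delta=\big\{\big(x,h(x\la\Phi\ra+\bar x+\delta V(\bar x))\big):x\in(0,1),\ \bar x\in S\big\}.
\]
Let $E^\eps_\delta$ and $E^{\rm hom}_\delta$ be the minimal energies on $O_\delta$ for $\LL^\eps$ and $\LL^{\rm hom}$, subject to \eqref{bc}. By Korn's inequality and (H), the minimizers and their stresses converge weakly as $\eps\to0$ to the homogenized ones. The minimal energy is the pairing of the stress with the gradient of any fixed admissible map, so $E_\delta^\eps\to E^{\rm hom}_\delta$. For $\delta>0$ and small $\eps$, \eqref{nested} gives $E^\eps_{-\delta}\le\Eh\le E^\eps_\delta$. After pulling back to $O_0$, the quadratic forms and the boundary data converge in norm as $\delta\to0$. So $E^{\rm hom}_{\pm\delta}\to E^{{\rm hom},h}$, and therefore $\Eh\to E^{{\rm hom},h}$.
\end{proof}

\subsection{Regularity and sensitivity of the minimizer}
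In this section $|g'|\le M$ and $\Psi$ is of type (i). Then $\det\nabla\Psi=1$, and $B=(\nabla\Psi)^{-1}=\Id-G'\otimes\e_1$ depends only on $s$. Moreover
\begin{equation}\label{Dpsi}
\sD_\Psi X=\sD X-h\sym\big((\nabla_{\bar y}w\,g')\otimes\e_1\big).
\end{equation}

\begin{lemma}[Higher integrability along the axis]\label{L:reg}
Let $u\in H^1(Z_{(0,N)};\R^3)$ be affine on each end face, and let it minimize $\mathcal J(u)=\int Q(s,\nabla u\,B)$ subject to these end values. Let $I\subset(0,N)$ be a unit interval and $I^*=\{s\in(0,N):\operatorname{dist}(s,I)<1\}$. Then
\[
\|\nabla u\|_{L^5(I;L^2(S))}\lesssim\|\nabla u\|_{L^2(Z_{I^*})} .
\]
\end{lemma}
\begin{proof}
We normalize the right-hand side to one.

\step1{Half a derivative in the cross-section}
We adapt the method of \cite{Savare}. Let $\chi(s)=(1-\operatorname{dist}(s,I))_+$. For $|z|\le\delta\le\delta_0$ put
\[
\Theta(s,\bar y)=\big(s,\bar y+\chi(s)(z-\delta V(\bar y))\big).
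\]
By (V), $\Theta$ maps $Z_{I^*}$ injectively into itself, and $|\nabla\Theta-\Id|\lesssim\delta$. On the face $s=0$ we have $u\circ\Theta-u=\chi(0)D(z-\delta V)$, where $D$ is the constant gradient of $u(0,\cdot)$. If $\chi(0)\neq0$, then $(0,1)\subset I^*$ and $|D|\lesssim1$ by the trace theorem. We subtract $(1-s)_+\chi(0)D(z-\delta V)$ from $u\circ\Theta$ and do the same at $s=N$. The resulting map $\tilde u$ has the end values of $u$, equals $u$ outside $Z_{I^*}$, and satisfies $\|\nabla\tilde u-(\nabla u)\circ\Theta\|_{L^2}\lesssim\delta$.

Since $Q$ and $B$ depend only on $s$, a change of variables gives $\mathcal J(\tilde u)\le\mathcal J(u)+C\delta$. By minimality, $\mathcal J(\tilde u-u)=\mathcal J(\tilde u)-\mathcal J(u)\lesssim\delta$. The map $\tilde u-u$ vanishes on the end faces of $Z_{I^*}$, so (K) and the trace theorem give $\|\nabla(\tilde u-u)\|^2_{L^2}\lesssim\delta$. We conclude that
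\begin{equation}\label{half}
\|(\nabla u)\circ\Theta-\nabla u\|_{L^2(Z_I)}\lesssim\delta^{1/2}.
\end{equation}

\step2{Transfer to the axial variable}
Let $\sigma=\LL(\nabla u\,B)$ and $\Xi=(\nabla_{\bar y}u,\sigma\e_1)$. Since $Q(s,a\otimes\e_1)\ge\frac{\alpha_1}2|a|^2$, the linear map $\nabla u\mapsto\Xi$ is bounded with bounded inverse. It depends only on $s$, so \eqref{half} holds for $\Xi$ as well. We have $\operatorname{div}(\sigma B^T)=0$, $B^T\e_1=\e_1$ and $\partial_s\nabla_{\bar y}u=\nabla_{\bar y}\partial_su$. Thus, in the sense of distributions,
\[
\partial_s\Xi=\partial_2H_2+\partial_3H_3\qquad\text{with }|H_2|+|H_3|\lesssim|\nabla u| .
\]
Let $j_\delta$ be a standard mollifier supported in the disc of radius $\delta$. As in \cite{EG} put
\[
\Xi_\delta(s,\bar y)=\int j_\delta(z)\,\Xi(s,\bar y-\delta V(\bar y)+z)\,dz .
\]
Then $\|\Xi_\delta-\Xi\|_{L^2(Z_I)}\lesssim\delta^{1/2}$ by \eqref{half}. An integration by parts in $z$, which (V) permits, gives $\|\partial_s\Xi_\delta\|_{L^2(Z_I)}\lesssim\delta^{-1}$. Hence $\Delta_\delta=\Xi_{\delta/2}-\Xi_\delta$ satisfies
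\[
\|\Delta_\delta\|^2_{L^\infty(I;L^2(S))}\le\|\Delta_\delta\|_{L^2(Z_I)}^2+2\|\Delta_\delta\|_{L^2(Z_I)}\|\partial_s\Delta_\delta\|_{L^2(Z_I)}\lesssim\delta^{-1/2},
\]
and so $\|\Delta_\delta\|^5_{L^5(I;L^2(S))}\lesssim\delta\cdot\delta^{-3/4}=\delta^{1/4}$. Likewise $\Xi_{\delta_0}$ is bounded in $L^\infty(I;L^2(S))$. Summing over $\delta=2^{-n}\delta_0$ completes the proof.
\end{proof}

Let $X=(\kappa,w)$ be the minimizer of \eqref{problem}. For a multiplier $\lambda_h\in\R^6$ it satisfies
\begin{equation}\label{EL}
\int_{Z_{(0,N)}}\LL\sD_\Psi X:\sD_\Psi\tilde X=\int_0^N\bP_h^T\lambda_h\cdot\tilde\kappa\,ds\qquad\text{for all }\tilde X\in\cX(0,N).
\end{equation}
Put $\psi=1+\int_S(|\sD_\Psi X|^2+|\nabla_{\bar y}w|^2)\,d\bar y$, regarded as a function of $x\in(0,1)$.

\begin{proposition}[Sensitivity]\label{P:sens}
Uniformly in $h\in(0,1]$,
\begin{equation}\label{apriori}
|\lambda_h|+\max_k\|X\|_k+\|\psi\|_{L^{5/2}(0,1)}\lesssim1 .
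\end{equation}
The energy $E$ is a Fr\'echet differentiable function of $(\LL,g')\in L^\infty$. Its derivative in the direction $(\dot\LL,\dot\Phi)$ is
\begin{equation}\label{deriv}
\dot E=\int_0^1\!\!\int_S\dot\LL\sD_\Psi X:\sD_\Psi X-2(\lambda_h)_1\int_0^1\Big(\dot\Phi_1\int_x^1\kappa_6-\dot\Phi_2\int_x^1\kappa_5\Big)dx+O\Big(h\int_0^1\psi|\dot\Phi|\Big).
\end{equation}
\end{proposition}
\begin{proof}
The first, fifth and sixth components of $\bP_h^T\mu$ are $\mu_1$, $\mu_3+x\mu_5-g_2\mu_1$ and $\mu_4+x\mu_6+g_1\mu_1$. The fourth is $\mu_2-h(g_1\mu_5+g_2\mu_6)$. Hence $|\mu|\lesssim\|\bP_h^T\mu\|_{L^2(0,1)}$. So there is an admissible pair $\Xb+(\bP_h^T\mu,0)$ with $|\mu|\lesssim1$, and $E\lesssim1$. Testing \eqref{EL} with $(\bP_h^T\lambda_h,0)$ gives $|\lambda_h|\lesssim1$. Lemma~\ref{L:weight}, applied to $X-\Xb$ with $f=\bP_h^T\lambda_h$ and $F=-\LL\sD_\Psi\Xb$, gives $\|X\|_k\lesssim1$.

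Let $v$ be the minimizing displacement and $I\subset(0,N)$ a unit interval. By (K) there is a rigid $\varrho$ such that $u=(v-\varrho)\circ\Psi$ satisfies $\|\nabla u\|_{L^2(Z_{I^*})}\lesssim1$. Lemma~\ref{L:reg} applies to $u$, and $\psi\lesssim1+\|\nabla u\|_{L^2(S)}^2$. Thus $\int_I\psi^{5/2}ds\lesssim1$. Covering $(0,N)$ by such intervals proves \eqref{apriori}.

Equation \eqref{EL} and the constraint form an invertible linear system for $(X-\Xb,\lambda_h)$ on a fixed Hilbert space. It depends polynomially on $(\LL,g')\in L^\infty$. So $E$ is differentiable, and $\dot E$ is the partial derivative of the Lagrangian
\[
\int_0^1\!\!\int_S\LL\sD_\Psi X:\sD_\Psi X-2\lambda_h\cdot\Big(\int_0^1\bP_h\kappa\,dx-\bb_h\Big)
\]
at fixed $X$ and $\lambda_h$. The first row of $\bP_h$ yields the second term in \eqref{deriv}. The other rows, $\bb_h$ and \eqref{Dpsi} depend on $g$ only through terms with a factor $h$, and they yield the remainder.
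\end{proof}

\subsection{Quantitative homogenization: Proofs of Theorems~\ref{T:rate} and \ref{T:fluc}}
\begin{lemma}[Concentration]\label{L:conc}
Let Assumption~\ref{A:SG} hold. Let $F$ be a function of $(\LL^\eps,\Phi^\eps)|_{(0,1)}$ that is Fr\'echet differentiable under $L^\infty$ perturbations, with $|\dot F|\le\int_0^1\theta\,(|\dot\LL|+|\dot\Phi|)$ for a random function $\theta$. Then for all $p\ge2$,
\[
\|F-\la F\ra\|_{L^p(\Omega)}\lesssim p\sqrt\eps\,\big\|\,\|\theta\|_{L^2(0,1)}\big\|_{L^p(\Omega)} .
\]
In particular, $|F-\la F\ra|\le\mathscr C\,b\sqrt\eps$ if $\|\theta\|_{L^2(0,1)}\le b$ for a number $b$.
\end{lemma}
\begin{proof}
A perturbation $r\dot\omega$ as in Assumption~\ref{A:SG} changes $(\LL^\eps,\Phi^\eps)(x)$ by at most $C_0|r|$, and only for $|x-\eps s|\le2\eps$. Hence $(\partial_s^{\rm fct}F)^2\le4\eps C_0^2\int_{|x-\eps s|\le2\eps}\theta^2dx$. The integral of this over $s$ is $16\eps C_0^2\|\theta\|^2_{L^2(0,1)}$, and (SG) applies. The last claim follows by expanding the exponential.
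\end{proof}

We apply the lemma to $F=g^\eps(x)$ with $\theta=1$ and use Minkowski's inequality. This gives, also for unbounded $\Phi$,
\begin{equation}\label{gbound}
\|\tilde g^\eps\|_{L^2(0,1)}\le\mathscr C\sqrt\eps .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:fluc}]
We keep the notation of Proposition~\ref{P:sens}.

\step1{Proof of (a)}
By \eqref{apriori} and \eqref{deriv}, Lemma~\ref{L:conc} applies to $\Eh$ with $\theta=C\psi$. This proves (a). In the same way,
\begin{equation}\label{Kfluc}
|\cK-\la\cK\ra|\le\mathscr C\sqrt\eps .
\end{equation}

\step2{Proof of (b)}
Here $\LL$ and $\cc=\bA^{-1}$ are constant. Let $x_0\in[0,1]$, $|\mu|\le1$ and
\[
\phi(s)=\min\{1,(s-Nx_0)_+,N-s\}\,\bP(hs)^T\mu .
\]
Then $\phi$ vanishes at both ends, and $\|\phi\|_\infty+\sum_k\|\phi'\|_{L^\infty(I_k)}\lesssim1$. We test \eqref{EL} with $Y_\phi$. By \eqref{const} the right-hand side is $\int_0^N\phi\cdot\cc\bP^T\lambda_h\,ds+O(1)$. By \eqref{Dpsi}, \eqref{apriori} and \eqref{sup1} the left-hand side is $\int\LL\sE_\phi:\sD X+O(1)$, which by \eqref{sup2} equals $\int_0^N\phi\cdot\kappa^\flat ds+O(1)$. Removing the cutoff costs $O(1)$. After multiplication by $h$ we obtain
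\begin{equation}\label{recip}
\int_{x_0}^1\bP\big(\kappa^\flat-\cc\bP^T\lambda_h\big)\,dx=O(h)\qquad\text{for all }x_0\in[0,1].
\end{equation}
For $x_0=0$ this and the constraint give $\cC\lambda_h=\bb+O(h)$, so $\lambda_h=\lambda+O(h)$. Let $\xi=\cc\bP^T\lambda$ be the minimizer of the surrogate. The third and fourth rows of \eqref{recip} now read $\int_{x_0}^1(\kappa_{56}-\xi_{34})=O(h)$. On the other hand, differentiating \eqref{dual} gives
\[
\dot\cS=-\lambda\cdot\dot\cC\lambda=-2\lambda_1\int_0^1\Big(\dot\Phi_1\int_x^1\xi_4-\dot\Phi_2\int_x^1\xi_3\Big)dx .
\]
Comparing with \eqref{deriv}, we find $|\dot E-\dot\cS|\lesssim h\int_0^1\psi|\dot\Phi|$. Lemma~\ref{L:conc} proves (b). In the same way,
\begin{equation}\label{Kmulti}
|\cK-\cC^{-1}-\la\cK-\cC^{-1}\ra|\le\mathscr C\,h\sqrt\eps .
\end{equation}

\step3{The minimizer is close to a Saint-Venant solution}
We return to general $Q$. Let $\gamma=h/\eps$ and $m=\la\cc_\gamma\ra^{-1}\xi_*$, so that $m\cdot\xi_*=\la\cc_\gamma\ra m\cdot m=E^\gamma$. We claim that almost surely
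\begin{equation}\label{close}
\|X-Y_m\|\to0\qquad\text{as }(\eps,h)\to0 .
\end{equation}
Expand the square and test \eqref{SV} with $X-\Xb$. With \eqref{Dpsi} and \eqref{stat} we get
\[
h\int_{Z_{(0,N)}}Q(s,\sD X-\sD Y_m)=\Eh-2m\cdot\int_0^1\kappa^\flat dx+\int_0^1\cc_\gamma^\eps m\cdot m\,dx+O(h).
\]
The constraint gives $\int_0^1x\kappa_{56}=O(h)$, and then $\int_0^1\kappa^\flat=\xi_*+O(h+\|\tilde g^\eps\|_\infty)$. By Theorem~\ref{T:qual}(b) and \eqref{unif}, the right-hand side is $E^\gamma-2E^\gamma+E^\gamma+o(1)$. Now \eqref{close} follows from \eqref{korn}.

\step4{Proof of (c)}
We use Bernstein's blocking method. Fix an integer $K\ge2$, and let $\ell=K^{-1}-K^{-2}$ and $J_j=(j/K,j/K+\ell)$ for $0\le j<K$. Let $E_j$ be $\ell$ times the effective modulus for $\Phi=0$, the parameters $(\eps/\ell,h/\ell)$ and the sample $\tau_{j/(K\eps)}\omega$. Then $E_j$ depends only on $\LL^\eps|_{J_j}$. Its minimizer $X^j=(\kappa^j,w^j)$ lives on the interval $NJ_j$ and belongs to the same $\gamma$ and $m$. By \eqref{close} and stationarity, $\int_{J_j}|X-X^j|^2dx\to0$ in probability.

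We estimate the derivative of $\Eh-\sum_jE_j$ by \eqref{deriv}. On each $J_j$ the coefficient of $\dot\LL$ tends to zero in $L^1$ and is bounded in $L^{5/2}$, so it tends to zero in $L^2$. The gaps have total length $1/K$, so on them its $L^2$ norm is $O(K^{-1/10})$ by H\"older's inequality. The constraint for $X^j$ gives $\int_{J_j}\kappa^j_{56}=O(h)$. Hence $\sup_x|\int_x^1\kappa_{56}|\le CK^{-1/2}+o(1)$, and the same bound holds for the $L^2$ norm of the coefficient of $\dot\Phi$. All these norms are bounded deterministically, and the limits hold in probability. Lemma~\ref{L:conc} with $p=2$ therefore shows that $\mathscr F_j=\eps^{-1/2}(E_j-\la E_j\ra)$ satisfies
\begin{equation}\label{blocks}
\limsup_{(\eps,h)\to0}\Big\|\mathscr F-\sum_j\mathscr F_j\Big\|_{L^2(\Omega)}\lesssim K^{-1/10}.
\end{equation}

By (a), $\|\mathscr F_j\|_{L^3(\Omega)}\lesssim K^{-1/2}$. Taylor's formula gives $|\la e^{iz\mathscr F_j}\ra-e^{-z^2\Var(\mathscr F_j)/2}|\le C_zK^{-3/2}$. The blocks depend on pieces of the process that are at least $K^{-2}/\eps$ apart. For fixed $K$, mixing thus implies
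\[
\la e^{iz\sum_j\mathscr F_j}\ra-\prod_j\la e^{iz\mathscr F_j}\ra\to0,\qquad\Var\sum_j\mathscr F_j-\sum_j\Var\mathscr F_j\to0,
\]
where the second limit uses truncation and the third moments. With \eqref{blocks} and $\Var\mathscr F\lesssim1$ we obtain $\limsup|\la e^{iz\mathscr F}\ra-e^{-z^2\Var(\mathscr F)/2}|\le C_zK^{-1/10}$. Let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rate}]
Let $\gamma=h/\eps$. By Theorem~\ref{T:dim}, \eqref{1D} and \eqref{gbound} it suffices to show that $|\cC^\eps_\gamma-\bar\cC_\gamma|\le Ch+\mathscr C\sqrt\eps$. The left-hand side is bounded, so we may assume that $h$ is small. Let $\cK$ belong to the straight rod $g=0$. By Proposition~\ref{P:det}, $|\cK-(\cC_\gamma^\eps)^{-1}|\lesssim h$. In particular $\cK$ and $\la\cK\ra$ are uniformly positive definite. With \eqref{Kfluc} for $\Phi=0$ we get
\[
|\cC^\eps_\gamma-\la\cK\ra^{-1}|\le Ch+\mathscr C\sqrt\eps .
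\]
Taking expectations gives $|\bar\cC_\gamma-\la\cK\ra^{-1}|\lesssim h+\sqrt\eps$, and the claim follows. Finally, (SG) applied to $\Phi$ gives $\|\Phi-\la\Phi\ra\|_{L^p(\Omega)}\lesssim p$. So all moments of $\|\Phi^\eps\|_{L^2(0,1)}$ are bounded uniformly in $\eps$, which yields \eqref{intro}.
\end{proof}

\subsection{Optimality: Proof of Proposition~\ref{P:opt}}
We first solve the surrogate for constant $\cc=\bA^{-1}$. Let $\mathring g$ be $g$ minus its $L^2(0,1)$ projection onto the affine functions, and let $\beta\in\R^2$ be the slope of this projection. Put $\mathbf j=(0,0,-\mathring g_2,\mathring g_1)$ and $\varkappa(g)=\int_0^1\cc\,\mathbf j\cdot\mathbf j$. The fields $\bP^T\mu$ are exactly the fields $m+(x-\frac12)\tilde m+m_1\mathbf j$ with $m\in\R^4$ and $\tilde m\in\{0\}^2\times\R^2$. Here $m_{12}=\mu_{12}$ and $\tilde m_4=\mu_6+\beta_1\mu_1$. By orthogonality,
\[
2\mu\cdot\bb-\mu\cdot\cC\mu=2m\cdot\xi_*-\cc m\cdot m-\varkappa m_1^2-\tfrac1{12}\cc\tilde m\cdot\tilde m .
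\]
The maximum is $\cS$ and is attained at $\mu=\lambda$, where $\tilde m=0$. Therefore
\begin{equation}\label{closed}
\cS=\xi_*\cdot(\cc+\varkappa\,\e_1\otimes\e_1)^{-1}\xi_*=E^0-\frac{(\bA\xi_*)_1^2\,\varkappa}{1+\bA_{11}\varkappa},\qquad\lambda_6=-\beta_1\lambda_1 .
\end{equation}
Under Assumption~\ref{A:SG}, \eqref{gbound} gives $\varkappa(g^\eps)\le\mathscr C^2\eps$.

\begin{proof}[Proof of Proposition~\ref{P:opt}]
We take $A_i=0$ and $k_i=0$, and $\bt=\e_1$ except in (c). In (a)--(c), $\omega$ is the centered Gaussian process with covariance $(1-|s|)_+$, which satisfies the spectral gap inequality; see \cite[Remark 3.7]{DLNW} and the references there. Let $f(\omega)=\sin\int_{-1}^1\omega$. The covariance function of $f$ is a positive multiple of the hyperbolic sine of that of $\int_{-1}^1\omega$. It is continuous, nonnegative, nonzero and compactly supported. Hence
\begin{equation}\label{var}
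\lim_{\eps\to0}\eps^{-1}\Var\int_0^1\varphi f^\eps>0\qquad\text{for every continuous }\varphi\not\equiv0 .
\end{equation}

\step1{Proof of (a)}
Let $\Phi=0$ and $Q(F)=|\sym F|^2+(\operatorname{tr}F)^2$. The displacement $u_*=(s,-\bar y/3)$ has the stress $\frac43\e_1\otimes\e_1$, and $\Er=E^\gamma=\frac43|S|$ for all $\gamma$. Let $v$ be the minimizer subject to \eqref{bcN}. The first component of $v-u_*$ vanishes at both ends, so
\[
\Eh-\tfrac43|S|=h\int_{Z_{(0,N)}}Q(\nabla v-\nabla u_*).
\]
On the face $s=0$ we have $v-u_*=\bar y/3$, which is not the trace of a rigid displacement. By (K) and the trace theorem on $Z_{(0,1)}$, the integral is bounded below by a positive constant.

\step2{Proof of (b)}
Let $\Phi=0$ and $Q(\omega,F)=|\sym F|^2/(2+f(\omega))$. The admissible displacement $u(x)\e_1$ with $u'$ proportional to $2+f^\eps$ has constant uniaxial stress, so it is the minimizer. Thus $\Eh=|S|/(2+\int_0^1f^\eps)$ for all $h$, and \eqref{var} applies.

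\step3{Proof of (c)}
Let $Q$ be deterministic and $\Phi=(f,0)$. Let $E_\pm$ be the effective modulus for $\bt=(1,\pm1,0)$. Both signs have the same surrogate, and $\bb_h=(1,0,0,0,0,\mp h)$. So $E_+-E_-=-4h\cK_{16}$. By \eqref{closed},
\[
(\cC^{-1})_{16}=-\frac{\bA_{11}\beta_1}{1+\bA_{11}\varkappa},\qquad\beta_1=6\int_0^1x(1-x)f^\eps\,dx .
\]
By \eqref{var} and $\varkappa\le\mathscr C^2\eps$, the standard deviation of $(\cC^{-1})_{16}$ is at least $c\sqrt\eps$ for small $\eps$. By \eqref{Kmulti} the same holds for $\cK_{16}$ if $h$ is small. Hence $\Var(E_+-E_-)\ge ch^2\eps$.

To obtain one example for all $\eps$ and $h$, let $E_a$ belong to $\bt=(1,a,0)$. Then $E_a=\cK_{11}-2ah\cK_{16}+a^2h^2\cK_{66}$ and $\Er=(\cC^{-1})_{11}$. By \eqref{Kmulti} and \eqref{Kfluc}, the standard deviation of $E_a-\Er$ is at least $(2ac-C-Ca^2h)h\sqrt\eps$, with $c$ and $C$ independent of $a$. Fix $a$ large and let $h$ be small.

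\step4{Proof of (d)}
Let $Q$ be deterministic and $\Phi_2=0$. Let $s\mapsto\Phi_1(\tau_s\omega)$ take independent standard Cauchy values on the cells of a uniformly shifted unit lattice. The polynomial $6x^2-6x+1$ is orthogonal to the affine functions, and $\varphi(x)=x(1-x)(1-2x)$ is a primitive. Hence $\varkappa(g^\eps)\gtrsim(\int_0^1\varphi\,\Phi_1^\eps)^2$. Given the shift, this integral has a Cauchy distribution whose scale tends to $\int_0^1|\varphi|>0$. So $\varkappa(g^\eps)$ does not tend to zero in probability, and the claim follows from \eqref{closed}.
\end{proof}

\end{document}
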